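\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\quot{/\!\!/}
\def\KK{{\mathbb K}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Spec{\operatorname{Spec}}
\def\cone{\operatorname{cone}}

\begin{document}

\title{GIT-fans and maximal good quotients via curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L24, 14L30}

\begin{abstract}
Arzhantsev and Hausen described the maximal open subsets with a
quasiprojective or torically embeddable good quotient, for a connected
reductive group acting on a factorial affine variety or on a variety
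with finitely generated Cox ring. We give a short, self-contained proof
of this description. The main observation is that a curve through a
point places the orbit cone of that point in a fan of orbit cones
covering the weight cone. The GIT-fan is the common refinement of these
fans, and one argument then classifies both kinds of maximal subsets.
\end{abstract}

\maketitle

\section{Introduction}

An action of a reductive group $G$ on a variety usually has many
\emph{good $G$-sets}, that is, invariant open subsets $U$ with a good
quotient $U \to U \quot G$. Mumford's sets of semistable
points~\cite{MFK} are the standard examples, and their quotient spaces
are quasiprojective. A weaker requirement on the quotient space is the
\emph{A2-property}: each pair of points lies in an affine open subset.
For varieties with finitely generated Cox ring, Arzhantsev and
Hausen~\cite{AH2} determined the maximal good $G$-sets of both kinds.
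The purpose of this note is to give a simpler proof of their result.

The central case is that of an irreducible affine $G$-variety $Z$. The
weights of the semiinvariants not vanishing at $z \in Z$ span the
\emph{orbit cone} $\omega(z)$, and the weights of all nonzero
semiinvariants span the \emph{weight cone}. Intersecting the orbit
cones that contain a given character, one obtains its \emph{GIT-cone}.
A \emph{2-maximal collection} is a maximal set of orbit cones whose
relative interiors meet pairwise. The following statement
summarizes~\cite[Theorems~3.2 and~3.5]{AH2}; the full versions are
Theorems~\ref{thm:fan} and~\ref{thm:max} and Corollary~\ref{cor:qp}
below.

\begin{introthm}[Arzhantsev, Hausen]
Let $Z$ be a factorial affine variety with an action of a connected
reductive group $G$.
\begin{enumerate}
\item The set of GIT-cones is a fan. Its cones correspond bijectively,
reversing the order, to the nonempty sets of semistable points, and
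these are the maximal good $G$-sets with quasiprojective quotient.
\item The 2-maximal collections correspond bijectively to the maximal
good $G$-sets whose quotient has the A2-property.
\end{enumerate}
\end{introthm}

The proof in~\cite{AH2} rests on two earlier theorems for tori. The fan
property comes from~\cite[Section~2]{BH2}, where the fan axioms are
checked one at a time, using the toric geometry of orbit closures and
the properness of the morphisms between GIT-quotients. Part~(ii) for
tori comes from~\cite[Section~1]{AH1}; see
also~\cite[Section~3.1]{ADHL} for both results. To reach general $G$,
the good sets of $Z$ are compared with those of $Z \quot G^s$, where
$G^s$ is the semisimple part. This uses the factoriality of
$Z \quot G^s$ and an existence theorem for good quotients
from~\cite{BS}. The quasiprojective case also uses the theory of
linearized Weil divisors~\cite{Ha}. Other constructions of the affine
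GIT-fan apply Ressayre's theorem~\cite{Re} on projective varieties,
see~\cite{Hal}, or adapt its proof to quivers, see~\cite{Ch}.

We start instead from the following fact, Proposition~\ref{prop:curve}:
\begin{center}
\emph{Every orbit cone belongs to a fan of orbit cones that covers the
weight cone.}
\end{center}
To find such a fan, join $z$ to a general point by a curve, lift the
weights of generating semiinvariants to the heights given by their
vanishing orders along the curve, and take the lower hull. The
GIT-cones are then, by their definition, the cones of a common
refinement of fans. So there are no fan axioms to check for them, and
no GIT-quotient enters the argument. The same fact supplies what we
need about faces of orbit cones and gives the maximality of the sets of
semistable points. The classification takes two further lemmas, which
treat the quasiprojective and the A2-case together and work directly
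with $G$. Toric geometry, properness, linearized Weil divisors and the
comparison of good sets with those of $Z \quot G^s$ are not needed.

Several ingredients are borrowed. That degenerating a general torus
orbit subdivides its weight polytope is familiar from the theory of
Chow quotients~\cite{KSZ,Ka,Hu}, and so is the device of translating a
curve before passing to the limit. Proposition~\ref{prop:curve} is an
elementary affine version of this; we are not aware of an earlier proof
of the above theorem based on it. The affine charts of
Section~\ref{sec:max}, their gluing, the way factoriality is used and
the final comparison of maximal elements follow the torus case
in~\cite[Section~1]{AH1}. The relation between common affine
neighbourhoods of $k$ points and $k$-fold intersections of cones
appears, for example, in~\cite{Ga}.

Now let $X$ be a $G$-variety with finitely generated Cox ring. It is a
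good quotient $q \colon \widehat X \to X$ of an open subset of a
factorial affine variety $\overline X$ by a torus $H$. Once the
$G$-action is lifted to $\overline X$, the problem for $X$ is reduced
to the affine case by~\cite[Theorem~4.5]{AH2}, which is
Theorem~\ref{thm:lift} below.

\begin{introthm}[Arzhantsev, Hausen]
The good $G$-sets of $X$ are precisely the images
$q(W \sqcap_G \widehat X)$ of the saturated intersections of
$\widehat X$ with good $(H \times G)$-sets $W \subseteq \overline X$.
Maximal sets arise from maximal ones.
\end{introthm}

We include the proof for completeness. It is the argument
of~\cite{AH2} with one of its three shrinking steps removed.

\tableofcontents

\section{Basic facts on quotients and cones}
\label{sec:basic}

This section lists the standard results that we use. The ground field
$\KK$ is algebraically closed of characteristic zero, varieties are
separated, and $G$ is a connected reductive group.

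A \emph{good quotient} of a $G$-variety $U$ is an invariant affine
morphism $p \colon U \to Y$ to a variety with
$\mathcal O_Y = (p_*\mathcal O_U)^G$. For affine $U$, the algebra
$\mathcal O(U)^G$ is finitely generated and its spectrum is a good
quotient. Every good quotient is surjective and categorical, and it
maps closed invariant sets to closed sets. Each fibre contains exactly
one closed orbit, which lies in the closure of every orbit of the
fibre; see~\cite{MFK,Se}. We write $Y = U \quot G$, and $\lim_G(x,U)$
for the closed orbit in the fibre through $x$.

Let $U$ be a good $G$-set in a $G$-variety. An open subset
$U' \subseteq U$ is \emph{saturated}, written $U' \le U$, if it is a
union of fibres of $p$. Then $p(U')$ is open and is a good quotient of
$U'$. For any invariant open subset $U'$ of the ambient variety,
\begin{equation}
\label{eq:sat}
U' \le U
\iff
\text{every closed orbit of $U'$ is a closed orbit of $U$.}
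\end{equation}
Here ``$\Rightarrow$'' holds because fibres are closed. For
``$\Leftarrow$'', note that an invariant open set contains $x$ as soon
as it meets $\overline{Gx}$. Given $x \in U'$, choose a closed orbit
$O$ of $U'$ in $\overline{Gx}$. Then $x \in U$ and $O = \lim_G(x,U)$,
so the whole fibre through $x$ lies in $U'$.

A good $G$-set is \emph{maximal} if it is maximal for $\le$. It is
\emph{qp-maximal} (\emph{A2-maximal}) if it is maximal for $\le$ among
the good $G$-sets with a quasiprojective quotient (with an
A2-quotient). Every finite subset of a quasiprojective variety has an
affine neighbourhood. In particular, the A2-property passes to open
subsets.

Let $M$ be the character lattice of $G$. For an affine $G$-variety $Z$
and $\chi \in M$, put
\[
A_\chi := \{f \in \mathcal O(Z);\ f(gz) = \chi(g)f(z)
\text{ for all } g \in G,\ z \in Z\}.
\]
We call $Z_f = \{z;\ f(z) \ne 0\}$ a \emph{$\chi$-chart} if
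$f \in A_{n\chi}$ for some $n > 0$. The set $Z^{ss}(\chi)$ of
\emph{semistable points} is the union of the $\chi$-charts. We need
four classical facts.

\begin{itemize}
\item[(F1)] The set $Z^{ss}(\chi)$ has a quasiprojective good quotient,
and every $\chi$-chart is saturated in it
\cite[Theorem~1.10 and its proof]{MFK}.
\item[(F2)] Any two points of an irreducible variety lie in the image
of a morphism from a smooth irreducible curve; normalize the curve
given by the lemma in~\cite[\S 6]{Mu}.
\item[(F3)] Every irreducible component of the complement of a nonempty
affine open subset of an irreducible normal variety has codimension one
\cite[21.12.7]{EGA}.
\item[(F4)] Every invertible regular function on an irreducible
$G$-variety is a semiinvariant \cite[Proposition~1.3]{KKV}.
\end{itemize}

Cones are convex and live in rational vector spaces; they may contain
lines. We write $\sigma^\circ$ for the relative interior and
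$\tau \preceq \sigma$ for the face relation. If $\sigma$ is generated
by finitely many vectors, then $\sigma^\circ$ consists of their linear
combinations with all coefficients positive. Hence
$\sigma^\circ + \sigma \subseteq \sigma^\circ$. For any cone
$\tau \subseteq \sigma$, the smallest face $\rho \preceq \sigma$
containing $\tau$ satisfies $\tau^\circ \subseteq \rho^\circ$.

A \emph{fan} is a finite set of polyhedral cones, closed under taking
faces, in which any two cones meet in a common face. A point of its
support lies in the relative interior of exactly one of its cones,
namely the smallest one containing the point. If
$\Delta_1, \ldots, \Delta_s$ are fans with the same support, then the
cones $\delta_1 \cap \ldots \cap \delta_s$ with
$\delta_j \in \Delta_j$ form a fan with that support, the
\emph{common refinement}.

\section{The GIT-fan of an affine variety}
\label{sec:fan}

In this section, $Z$ is an irreducible affine $G$-variety, not
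necessarily normal. We show that its GIT-cones form a common refinement
of fans.

\begin{definition}
The following cones lie in $M_\QQ = M \otimes \QQ$.
\begin{enumerate}
\item The \emph{weight cone} is
$\omega(Z) := \cone(\chi;\ A_\chi \ne 0)$.
\item The \emph{orbit cone} of $z \in Z$ is
$\omega(z) := \cone(\chi;\ f(z) \ne 0 \text{ for some } f \in A_\chi)$.
\item The \emph{GIT-cone} $\lambda(\chi)$ of
$\chi \in \omega(Z) \cap M$ is the intersection of the $\omega(z)$
with $\chi \in \omega(z)$. The set of GIT-cones is denoted by
$\Sigma(Z)$.
\item An \emph{orbit fan} is a fan with support $\omega(Z)$ all of
whose cones are orbit cones.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:fan}
Let $Z$ be an irreducible affine $G$-variety.
\begin{enumerate}
\item The weight cone, the orbit cones and the GIT-cones are polyhedral
and finite in number.
\item For $\chi \in M$ we have
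$Z^{ss}(\chi) = \{z \in Z;\ \chi \in \omega(z)\}$. This set is nonempty
exactly when $\chi \in \omega(Z)$.
\item The set $\Sigma(Z)$ is the common refinement of all orbit fans.
In particular, it is a fan with support $\omega(Z)$. Moreover,
$\lambda(\chi)$ is the cone of this fan having $\chi$ in its relative
interior.
\item For $\chi, \chi' \in \omega(Z) \cap M$, the inclusion
$Z^{ss}(\chi) \subseteq Z^{ss}(\chi')$ is equivalent to
$\lambda(\chi') \preceq \lambda(\chi)$.
\end{enumerate}
\end{theorem}

We fix some notation for this section and the next. The $M$-graded
algebra $R := \bigoplus_\chi A_\chi$ is the algebra of invariants of
the commutator subgroup of $G$, which is reductive. So $R$ is finitely
generated and $Z \to \Spec R$ is surjective. Choose nonzero generators
$f_i \in A_{w_i}$ of $R$, where $1 \le i \le r$, and put
$I(z) := \{i;\ f_i(z) \ne 0\}$. If an element of $A_\chi$ does not
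vanish at $z$, then neither does some monomial of weight $\chi$ in the
$f_i$. Thus
\begin{equation}
\label{eq:cones}
\omega(z) = \cone(w_i;\ i \in I(z)),
\qquad
\omega(Z) = \cone(w_1, \ldots, w_r).
\end{equation}
As $Z$ is irreducible, there is a point $z^* \in Z$ at which no $f_i$
vanishes.

\begin{proposition}
\label{prop:curve}
For every $z \in Z$, the cone $\omega(z)$ belongs to an orbit fan.
Moreover, each face of $\omega(z)$ equals $\omega(z')$ for some
$z' \in Z$ with $I(z') \subseteq I(z)$.
\end{proposition}

\begin{proof}
By~(F2), there is a morphism $C \to Z$ from a smooth irreducible curve
whose image contains $z$ and $z^*$. Expansion in a local parameter $t$
at a point over $z$ gives a homomorphism $R \to \KK[[t]]$,
$f \mapsto \tilde f(t)$. The order $a_i \ge 0$ of $\tilde f_i$ is
finite because $f_i(z^*) \ne 0$, and it is zero exactly for
$i \in I(z)$. Consider
\[
\sigma := \cone\bigl((w_1,a_1), \ldots, (w_r,a_r), e\bigr)
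\subseteq M_\QQ \times \QQ_{\ge 0},
\qquad e := (0,1).
\]
Call a face of $\sigma$ \emph{lower} if it does not contain $e$. A
point $v \in \sigma$ lies on a lower face if and only if
$v - \varepsilon e \notin \sigma$ for all $\varepsilon > 0$. Hence the
projection to $M_\QQ$ maps the union of the lower faces bijectively
onto $\omega(Z)$, and the images of the lower faces form a fan $\Delta$
with support $\omega(Z)$. Since $\omega(z) \times \{0\}$ is a lower
face, we have $\omega(z) \in \Delta$.

Let $F$ be a lower face. It is cut out by an integral linear form
$\ell(\chi,a) = u(\chi) + da$ that is nonnegative on $\sigma$, and
$d = \ell(e) > 0$. Since $R$ is graded, we obtain an algebra
homomorphism
\[
R \to \KK((t)),
\qquad
A_\chi \ni f \ \mapsto\ t^{u(\chi)} \tilde f(t^d).
\]
The image of $f_i$ has order $\ell(w_i,a_i) \ge 0$. So the homomorphism
takes values in $\KK[[t]]$, and setting $t = 0$ defines a point of
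$\Spec R$. Any $z_F \in Z$ over this point satisfies
\[
I(z_F) = \{i;\ (w_i,a_i) \in F\}.
\]
By~\eqref{eq:cones}, the projection of $F$ is $\omega(z_F)$. Thus
$\Delta$ is an orbit fan. If $F$ is a face of
$\omega(z) \times \{0\}$, then $I(z_F) \subseteq I(z)$, which gives the
second assertion.
\end{proof}

\begin{example}
Let $(\KK^*)^2$ act on $\KK^3$ with the weights $w_1 = (1,0)$,
$w_2 = (1,1)$, $w_3 = (0,1)$. The curve $(1,1,t)$ through
$z = (1,1,0)$ yields the fan with maximal cones
$\omega(z) = \cone(w_1,w_2)$ and $\cone(w_2,w_3)$. For the second cone,
take $u = (1,-1)$ and $d = 1$. This turns the curve into $(t,1,1)$,
with limit $z_F = (0,1,1)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
Assertion~(i) follows from~\eqref{eq:cones}. So does~(ii): we have
$\chi \in \omega(z)$ if and only if a positive multiple of $\chi$ is
the weight of a monomial in the $f_i$ with $i \in I(z)$, and
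$\omega(z) \subseteq \omega(z^*) = \omega(Z)$.

For~(iii), let $\Delta_1, \ldots, \Delta_s$ be the orbit fans and
$\Sigma$ their common refinement. Given $\chi \in \omega(Z) \cap M$,
let $\delta_j$ be the smallest cone of $\Delta_j$ containing $\chi$. By
Proposition~\ref{prop:curve}, every orbit cone containing $\chi$
belongs to some $\Delta_j$, and hence contains $\delta_j$. Therefore
\[
\lambda(\chi) = \delta_1 \cap \ldots \cap \delta_s.
\]
This is the smallest cone of $\Sigma$ containing $\chi$. As every cone
of $\Sigma$ has a lattice point in its relative interior, we get
$\Sigma(Z) = \Sigma$.

By~(ii), the inclusion in~(iv) means that every orbit cone containing
$\chi$ contains $\chi'$, that is, $\chi' \in \lambda(\chi)$. By~(iii),
this is equivalent to $\lambda(\chi') \preceq \lambda(\chi)$.
\end{proof}

\section{Maximal good sets of factorial affine varieties}
\label{sec:max}

We keep the notation of Section~\ref{sec:fan} and classify the
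A2-maximal and the qp-maximal sets. To treat them together, let
$k \in \{2, \infty\}$. A \emph{$2$-set} is a good $G$-set of $Z$ with
an A2-quotient, and an \emph{$\infty$-set} is one with a
quasiprojective quotient. A \emph{maximal $k$-set} is one that is
maximal for $\le$ among the $k$-sets.

\begin{definition}
Let $\Psi$ and $\Psi'$ be collections of orbit cones.
\begin{enumerate}
\item We call $\Psi$ \emph{$k$-connected} if any $k$ or fewer of its
cones have a common relative interior point. We call it
\emph{$k$-maximal} if it is maximal under inclusion with this property.
\item We write $\Psi \preceq \Psi'$ if every cone of $\Psi'$ has a face
belonging to $\Psi$.
\item For $\Psi$, and for an invariant open set $U \subseteq Z$, we put
\begin{align*}
U(\Psi) &:= \{z \in Z;\ \text{some face of $\omega(z)$ belongs to $\Psi$}\},
\\
\Psi(U) &:= \{\omega(z);\ \text{$Gz$ is a closed orbit of $U$}\}.
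\end{align*}
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:max}
Let $Z$ be a factorial affine $G$-variety and $k \in \{2,\infty\}$.
Then $\Psi \mapsto U(\Psi)$ and $U \mapsto \Psi(U)$ are mutually
inverse bijections between the finite sets
\[
\{\text{$k$-maximal collections}\}
\ \longleftrightarrow\
\{\text{maximal $k$-sets of $Z$}\}.
\]
Moreover, $\Psi \preceq \Psi'$ holds if and only if
$U(\Psi) \supseteq U(\Psi')$.
\end{theorem}

For the proof, we attach to each $z \in Z$ an invariant affine
neighbourhood $Z(z)$, and to each collection $\Psi$ a union of such
sets:
\[
h_z := \prod_{i \in I(z)} f_i,
\qquad
Z(z) := Z_{h_z},
\qquad
V(\Psi) := \bigcup_{\omega(z) \in \Psi} Z(z).
\]
Replacing the exponents in $h_z$ with arbitrary positive integers does
not change $Z(z)$. Hence~\eqref{eq:cones} gives
\begin{equation}
\label{eq:chart}
\text{$Z(z)$ is a $\chi$-chart for every $\chi \in \omega(z)^\circ \cap M$.}
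\end{equation}

\begin{lemma}
\label{lem:glue}
Let $\Psi$ be $k$-connected. Then $V(\Psi)$ is a $k$-set, we have
$Z(z) \le V(\Psi)$ whenever $\omega(z) \in \Psi$, and
$\Psi \subseteq \Psi(V(\Psi))$.
\end{lemma}

\begin{proof}
Let $Z_1, \ldots, Z_m$ be the finitely many sets $Z(z)$ with
$\omega(z) \in \Psi$, and let $p_i \colon Z_i \to Y_i$ be their
quotients. By~\eqref{eq:chart}, any two of them, $Z_i$ and $Z_j$, are
$\chi$-charts for a common $\chi$. By~(F1), $Y_i$ and $Y_j$ are then
open subsets of $Z^{ss}(\chi) \quot G$, and $Z_i \cap Z_j$ is saturated
in both $Z_i$ and $Z_j$. So the $Y_i$ glue to a prevariety $Y$ along
the isomorphisms
\[
p_i(Z_i \cap Z_j) \to p_j(Z_i \cap Z_j),
\qquad
p_i(x) \mapsto p_j(x),
\]
and the $p_i$ glue to a morphism $p \colon V(\Psi) \to Y$ with
$p^{-1}(Y_i) = Z_i$. Each $Y_i \cup Y_j$ is open in some
$Z^{ss}(\chi) \quot G$, hence quasiprojective. Thus any two points of
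$Y$ have a common affine neighbourhood, which also implies that $Y$ is
separated. So $p$ is a good quotient onto an A2-variety. If
$k = \infty$, then one $\chi$ serves for all the $Z_i$, and $Y$ itself
is quasiprojective.

Finally, let $\omega(z) \in \Psi$ and $z_0 \in \lim_G(z,Z(z))$. Then
$z_0 \in Z(z)$ gives $I(z_0) \supseteq I(z)$, and
$z_0 \in \overline{Gz}$ gives the reverse inclusion.
By~\eqref{eq:sat}, the orbit $Gz_0$ is closed in $V(\Psi)$. So
$\omega(z) = \omega(z_0)$ belongs to $\Psi(V(\Psi))$.
\end{proof}

\begin{lemma}
\label{lem:closed}
Let $Z$ be factorial and $U \subseteq Z$ a $k$-set. Then $\Psi(U)$ is
$k$-connected, and $U \le V(\Psi)$ holds for every $k$-connected
$\Psi \supseteq \Psi(U)$.
\end{lemma}

\begin{proof}
Take a nonempty finite set of at most $k$ closed orbits of $U$. Their
images in $U \quot G$ have a common affine neighbourhood. Its inverse
image is affine and invariant. By~(F3) and factoriality it has the form
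$Z_f$, and by~(F4) we have $f \in A_\chi$ for some $\chi \in M$.

Let $Gz$ be any of the chosen orbits, and let $w \in \omega(z)^\circ$
be the weight of $h_z$. The restriction
$\mathcal O(Z_f) \to \mathcal O(Gz)$ is surjective, because $Gz$ is
closed in $Z_f$. By complete reducibility, the function $1/h_z$ on $Gz$
extends to a semiinvariant of weight $-w$ on $Z_f$. Write the extension
as $h/f^n$ with $n > 0$ and $h \in A_{n\chi - w}$. Since $h(z) \ne 0$,
we obtain
\[
n\chi = w + (n\chi - w) \in \omega(z)^\circ + \omega(z)
\subseteq \omega(z)^\circ.
\]
As $\chi$ is the same for all the chosen orbits, $\Psi(U)$ is
$k$-connected.

Moreover, by~\eqref{eq:chart}, both $Z_f$ and $Z(z)$ are $\chi$-charts.
The orbit $Gz$ is closed in $Z_f$, hence in $Z^{ss}(\chi)$ by~(F1),
hence in $Z(z)$, and hence in $V(\Psi)$ by Lemma~\ref{lem:glue}. This
applies to every closed orbit of $U$, so~\eqref{eq:sat} yields
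$U \le V(\Psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\Psi$ be $k$-maximal, and let $U$ be any $k$-set with
$V(\Psi) \le U$. Lemma~\ref{lem:glue} and~\eqref{eq:sat} give
\[
\Psi \subseteq \Psi(V(\Psi)) \subseteq \Psi(U).
\]
By Lemma~\ref{lem:closed}, the last collection is $k$-connected. So all
three are equal, and the same lemma gives $U \le V(\Psi)$. Thus
$V(\Psi)$ is a maximal $k$-set with $\Psi(V(\Psi)) = \Psi$. Conversely,
given a maximal $k$-set $U$, choose a $k$-maximal
$\Psi \supseteq \Psi(U)$. Then $U = V(\Psi)$ by
Lemma~\ref{lem:closed}. So $\Psi \mapsto V(\Psi)$ and
$U \mapsto \Psi(U)$ are mutually inverse bijections.

Next we check that $V(\Psi) = U(\Psi)$ for $k$-maximal $\Psi$. If
$z \in U(\Psi)$, then Proposition~\ref{prop:curve} provides $z'$ with
$\omega(z') \in \Psi$ and $I(z') \subseteq I(z)$, so
$z \in Z(z') \subseteq V(\Psi)$. Conversely, let $z \in Z(z')$ with
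$\omega(z') \in \Psi$. Then $\omega(z') \subseteq \omega(z)$, so
$\omega(z')^\circ \subseteq \rho^\circ$ for a face
$\rho \preceq \omega(z)$. By Proposition~\ref{prop:curve}, $\rho$ is an
orbit cone, and $\Psi \cup \{\rho\}$ is still $k$-connected. Hence
$\rho \in \Psi$ and $z \in U(\Psi)$.

Finally, $\Psi \preceq \Psi'$ implies $U(\Psi') \subseteq U(\Psi)$,
since a face of a face is a face. For the converse, apply the inclusion
to the points $z$ with $\omega(z) \in \Psi'$.
\end{proof}

\begin{corollary}
\label{cor:qp}
Let $Z$ be a factorial affine $G$-variety. Then
$\lambda \mapsto Z^{ss}(\chi)$, where
$\chi \in \lambda^\circ \cap M$, is a bijection from $\Sigma(Z)$ onto
the set of qp-maximal good $G$-sets of $Z$.
\end{corollary}

\begin{proof}
For $\chi \in \omega(Z) \cap M$, let $\Psi_\chi$ consist of the orbit
cones having $\chi$ in their relative interior. Every
$\infty$-connected collection is contained in some $\Psi_\chi$. An
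orbit cone $\omega \notin \Psi_\chi$ belongs to an orbit fan. This fan
also contains a cone $\delta \in \Psi_\chi$, and
$\omega^\circ \cap \delta^\circ = \emptyset$. So the $\infty$-maximal
collections are exactly the $\Psi_\chi$. Faces of orbit cones are orbit
cones, and therefore
\[
U(\Psi_\chi) = \{z \in Z;\ \chi \in \omega(z)\} = Z^{ss}(\chi).
\]
By Theorem~\ref{thm:max}, these are the qp-maximal sets. By
Theorem~\ref{thm:fan}~(iii) and~(iv), they correspond bijectively to
the GIT-cones.
\end{proof}

\begin{remark}
On a factorial $Z$, other linearized divisors give no further sets of
semistable points. Indeed, every divisor is principal. For any
linearization of the trivial bundle, the fibre coordinate is a unit on
the $G$-variety $Z \times \KK^*$. By~(F4), the linearization is given
by a character.
\end{remark}

\section{Passing to the total coordinate space}
\label{sec:lift}

Let $X$ be a normal $G$-variety with $\mathcal O(X)^* = \KK^*$, a free
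finitely generated divisor class group and a finitely generated Cox
ring. The spectrum $\overline X$ of this ring is a factorial affine
variety with an action of the torus
$H = \Spec \KK[\operatorname{Cl}(X)]$, and there is a good $H$-quotient
$q \colon \widehat X \to X$ of an invariant open subset
$\widehat X \subseteq \overline X$; see~\cite{BH1}. As in~\cite{AH2},
we assume that this Cox construction is \emph{equivariant}: $G$ acts on
$\overline X$, commutes with $H$, preserves $\widehat X$ and makes $q$
equivariant. Put $\Gamma := H \times G$. Section~\ref{sec:max} applies
to the $\Gamma$-variety $\overline X$, and it remains to descend to
$X$.

\begin{definition}
Let $W \subseteq \overline X$ be a good $\Gamma$-set. The
\emph{saturated intersection} $W \sqcap_G \widehat X$ is the set of all
$x \in W \cap \widehat X$ such that every $H$-orbit in
$\lim_\Gamma(x,W)$ is contained and closed in $\widehat X$.
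\end{definition}

\begin{theorem}
\label{thm:lift}
For every good $\Gamma$-set $W \subseteq \overline X$, the set
$W \sqcap_G \widehat X$ is $\Gamma$-saturated in $W$ and $H$-saturated
in $\widehat X$. The map
\[
\{\text{good $\Gamma$-sets of $\overline X$}\}
\to
\{\text{good $G$-sets of $X$}\},
\qquad
W \mapsto q(W \sqcap_G \widehat X)
\]
is well defined and surjective, with right inverse
$U \mapsto q^{-1}(U)$. Every maximal (A2-maximal, qp-maximal) good
$G$-set is the image of a maximal (A2-maximal, qp-maximal) good
$\Gamma$-set.
\end{theorem}

\begin{lemma}
\label{lem:stages}
An invariant open subset $U \subseteq X$ is a good $G$-set if and only
if $q^{-1}(U)$ is a good $\Gamma$-set. In this case, $q$ identifies the
two quotient spaces.
\end{lemma}

\begin{proof}
Composing a good $G$-quotient of $U$ with $q$ gives a good
$\Gamma$-quotient. Conversely, a good $\Gamma$-quotient
$p \colon q^{-1}(U) \to Y$ factors as $p = p' \circ q$ with a
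$G$-invariant morphism $p'$. For an affine open $B \subseteq Y$, the
set $(p')^{-1}(B)$ is the $H$-quotient of the affine variety
$p^{-1}(B)$. So it is affine, and its $G$-invariant functions are
$\mathcal O(p^{-1}(B))^\Gamma = \mathcal O(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $p \colon W \to W \quot \Gamma$ be the quotient. Let $V$ be the
union of the $q$-fibres contained in $W$, and $W'$ the union of the
$p$-fibres contained in $V$:
\[
V = \widehat X \setminus q^{-1}\bigl(q(\widehat X \setminus W)\bigr),
\qquad
W' = W \setminus p^{-1}\bigl(p(W \setminus V)\bigr).
\]
Both sets are open and $\Gamma$-invariant, and $W'$ is
$\Gamma$-saturated in $W$. Since $V \to q(V)$ is a categorical quotient
for $H$, the map $p$ is constant on the $q$-fibres in $V$. Hence $W'$
is also $H$-saturated in $\widehat X$.

We show that $W' = W \sqcap_G \widehat X$. As $V$ is open and
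invariant, a point $x \in W$ lies in $W'$ if and only if
$O := \lim_\Gamma(x,W)$ lies in $V$. Let $x_0 \in O$. If $Hx_0$ is
contained and closed in $\widehat X$, then every point of the $q$-fibre
through $x_0$ has $x_0$ in its $H$-orbit closure, and so lies in $W$.
Thus $x_0 \in V$. Conversely, if $x_0 \in V$, then the closure of
$Hx_0$ in $\widehat X$ lies in $W$, and hence in $O$. The $H$-orbits in
$O$ are $G$-translates of each other and have the same dimension. So
$Hx_0$ is closed in $\widehat X$. This proves the equality.

By Lemma~\ref{lem:stages}, the image $q(W')$ is a good $G$-set. If $U$
is a good $G$-set, then $W := q^{-1}(U)$ is a good $\Gamma$-set with
$W' = V = W$. This gives the right inverse.

Finally, let $U$ be maximal in one of the three senses. Ascending
chains of open sets terminate, so $q^{-1}(U) \le W$ for some good
$\Gamma$-set $W$ that is maximal in the same sense. The set $q^{-1}(U)$
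is a union of $q$-fibres and also a union of $p$-fibres. Hence it lies
in $W'$, and $U \le q(W')$. The quotient $q(W') \quot G$ is open in
$W \quot \Gamma$, so it inherits the A2-property or quasiprojectivity.
Maximality of $U$ gives $U = q(W')$.
\end{proof}

\end{document}
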